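\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{deftheo}[theorem]{Definition/Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\ts}{\tilde{s}}

\title{Combinatorial invariance with unequal parameters\\ for short Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

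\begin{document}

\maketitle
\begin{abstract}
We prove that, in arbitrary Coxeter groups, the Kazhdan-Lusztig polynomial with unequal parameters of a Bruhat interval of length at most $8$ depends only on the weighted poset. For intervals of any length we prove the same for the first non-trivial coefficients of the $R$-polynomial, under a condition on dihedral subintervals.
\end{abstract}

Let $W$ be a Coxeter group and let $L$ assign a positive integer to each simple reflection, so that conjugate reflections receive the same weight. To these data Lusztig \cite{Lus} attached polynomials $P_{x,y}(q)$, which for $L=1$ are those of \cite{KL}. Unequal weights occur naturally in the representation theory of finite and $p$-adic reductive groups. The resulting polynomials are poorly understood: they have negative coefficients already for the dihedral group of order $8$.

For equal parameters, Lusztig and Dyer conjectured that $P_{x,y}(q)$ is determined by the poset $[x,y]$. This was proved for lower intervals in \cite{BCM}, and for intervals of length at most $8$ in Weyl groups in \cite{EMS}. The coefficient of $q$ was treated by Patimo \cite{Pat} in type $ADE$ and by Barkley, Gaetz and Lam \cite{BGL} in general, and the latter deduced the conjecture in length at most $6$. Two proofs of the whole conjecture appeared in 2026 \cite{OAI,GGZZ}.

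All these theorems concern equal parameters. Extend $L$ to $W$ by summing along reduced words. Then one may ask whether a poset isomorphism $[x,y]\to[x',y']$ which preserves the differences $L(w)-L(u)$ forces
\begin{equation}\label{question}
P_{x,y}(q)=P_{x',y'}(q).
\end{equation}
In length at most $4$ this is an easy consequence of the definitions, and we know of no further result valid in all Coxeter groups. In this paper we prove \eqref{question} for intervals of length at most $8$, for all Coxeter groups and all weights. We do not settle the question in arbitrary length. There we obtain the invariance of several groups of coefficients, which we now describe.

Sections \ref{secCG} and \ref{secR} contain the background. We regard the weights as colours and work with a polynomial $\tR_{x,y}$ having one variable $z_c$ for each colour $c$. It begins as
\[\tR_{x,y}=\prod_c z_c^{\ell_c(x,y)}\cdot\Big(1+\sum_c n^c_{x,y}\,z_c^{-2}+\ldots\Big),\]
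where $\ell_c(x,y)$ counts the steps of colour $c$ in a maximal chain. The terms of degree at most $3$ are recovered by applying the equal parameter theorem to reflection subgroups. At the other end, the equal parameter theorem controls the sum $\sum_c n^c_{x,y}$, and our main task is to separate its summands.

In Section \ref{secLift} we fix a colour $\kappa$ and attach to each interval of length two a linear relation between its edges of colour $\kappa$. We show that the space $V(x,y)$ of solutions on $[x,y]$ satisfies
\[\dim V(x,y)=\ell_\kappa(x,y)-n^\kappa_{x,y}.\]
For a single colour such a formula is due to Dyer \cite{Dy97}. The idea of comparing this dimension with the poset, by propagating a solution through diamonds, is due to Patimo \cite{Pat} and was developed in \cite{BGL}. With several colours the relevant representation of $W$ is not faithful, and two adjacent edges of a diamond need not determine the other two. We therefore propagate only from one maximal chain to another.

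In Section \ref{secIneq} we use a reflection order of the second group $W'$ to build solutions of the equations coming from $W$. This gives $n^\kappa_{x,y}\leq n^\kappa_{x',y'}$, unless $[x,y]$ contains a degenerate dihedral subinterval of length four and colour $\kappa$. In Section \ref{secMain} we conclude that
\[n^c_{x,y}=n^c_{x',y'}\qquad\text{for every }c,\]
except possibly when the two intervals are degenerate in two different colours. The exception cannot occur in length at most $7$. Nor can it occur, in any length and whatever $W'$ is, when $W$ is finite or when the simple reflections of $W$ have distinct weights.

\section{Preliminaries on Coxeter groups}\label{secCG}

Our general reference is \cite{BB}. Let $(W,S)$ be a Coxeter system, with set of reflections $T$. Since we only deal with finite intervals, we may assume that $S$ is finite. We write $\ell(x,y)=\ell(y)-\ell(x)$. The \emph{Bruhat graph} has an edge $x\to tx$, with label $t$, whenever $t\in T$ and $\ell(tx)>\ell(x)$. The \emph{length} of this edge is $\ell(x,tx)$. Edges of length one are \emph{covers} and are denoted by $\lessdot$. All paths are directed.

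An interval of length two has exactly two maximal chains and is called a \emph{diamond}. Replacing an inner vertex of a saturated chain by the opposite vertex of the diamond around it is a \emph{flip}. Any two maximal chains of an interval are connected by flips, by shellability \cite[\S 2.7]{BB}.

A \emph{colouring} is a map $\chi:T\to C$ which is constant on conjugacy classes. The colour of an edge is that of its label. If $\chi(s)\neq\chi(t)$ for $s,t\in S$, then the order of $st$ is even or infinite. Hence the number $\ell_c(w)$ of letters of colour $c$ in a reduced word for $w$ is well defined. By the strong exchange property, every maximal chain of $[x,y]$ has exactly $\ell_c(x,y):=\ell_c(y)-\ell_c(x)$ covers of colour $c$.

Let $W'$ be a second Coxeter group, with a colouring taking values in $C$. A poset isomorphism $[x,y]\to[x',y']$ is \emph{coloured} if it preserves the colours of the covers. If the colours are the weights, this means exactly that it preserves the differences $L(w)-L(u)$.

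\begin{lemma}\label{graph}
A coloured isomorphism induces an isomorphism of Bruhat graphs which preserves the colours of all edges.
\end{lemma}
\begin{proof}
The poset determines the directed graph by \cite[Proposition 3.3]{Dy91}. Each $\ell_c$ is a homomorphism modulo $2$, so the colour of an edge $u\to w$ is the only $c$ for which $\ell_c(u,w)$ is odd.
\end{proof}

Given $s\in S$, we call $u\in W$ \emph{low} if $su>u$, and \emph{high} otherwise. We use the following standard facts \cite[Proposition 2.2.7, Theorem 2.5.5]{BB}.
\begin{itemize}
\item If $u\to w$ is an edge with label different from $s$, then $su\to sw$ is an edge.
\item If $u\lessdot w$ with $u$ low and $w$ high, then $w=su$.
\item If $x$ is low and $y$ is high, then $[x,y]$ is stable under $s$. Its low elements lie in $[x,sy]$ and its high elements lie in $[sx,y]$.
\item Two comparable low elements are joined by a saturated chain of low elements.
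\end{itemize}

We also need Dyer's results on reflection subgroups \cite{Dy90,Dy91}. A reflection subgroup is a Coxeter group with respect to its canonical generators, and each simple reflection that it contains is one of them. Every right coset has a minimal element $u_0$, and $d\mapsto du_0$ identifies the labelled Bruhat graph of the subgroup with the full subgraph on the coset.

Two distinct reflections lie in a unique maximal dihedral reflection subgroup $D$. If $D$ is finite, it is conjugate to a standard parabolic subgroup. We call a coset $Du$ a \emph{plane}. All paths with two edges between two given elements lie in one plane \cite[Lemma 3.1]{Dy91}. An edge of length greater than one fails to be a cover in some plane containing it \cite[proof of Proposition 3.3]{Dy91}.

An interval of length at least two is \emph{dihedral} if it has exactly two elements of each intermediate rank.

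\begin{lemma}\label{dihedral}
\begin{enumerate}[i)]
\item If $x<y$ bound an interval of length $\ell(x,y)$ in some plane, then this interval is $[x,y]$.
\item A dihedral interval is an interval of a plane, with the same covers.
\item If $\ell(x,y)=3$, then $[x,y]$ is dihedral if and only if $x\to y$ is an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
In i), the maximal chains in the plane are maximal chains of $[x,y]$, and they are closed under flips. In ii), the lowest diamonds share their two lower edges, so they lie in one plane. The two lower edges of any other diamond belong to diamonds one level below, so the whole interval lies in this plane, and i) applies. Part iii) follows from i) and ii), since in a dihedral group any two elements with lengths of different parity are joined by an edge.
\end{proof}

A \emph{reflection order} is a total order $\prec$ on $T$ which restricts, on each dihedral reflection subgroup with suitably named canonical generators $r,r'$, to $r\prec rr'r\prec\ldots\prec r'rr'\prec r'$. It restricts to a reflection order on every reflection subgroup, and its reverse is again a reflection order. A path is \emph{increasing} if its labels increase, and it has a \emph{descent} at a vertex if the label entering that vertex is larger than the label leaving it. Every interval has a unique increasing maximal chain, and it is lexicographically first. Likewise, the unique decreasing maximal chain is lexicographically last. For all this see \cite{Dy93}.

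Let $z_c$, for $c\in C$, be indeterminates. The \emph{monomial} of a path is the product of the $z_{\chi(t)}$ over its labels $t$. We call a path with two edges a \emph{$2$-path}.

\begin{lemma}\label{twopaths}
Fix a reflection order, and let $x<y$.
\begin{enumerate}[i)]
\item The first label of an increasing $2$-path from $x$ to $y$ is smaller than that of any decreasing one. In a diamond, one chain is increasing and the other is decreasing.
\item If $x\to y$ is an edge of length three, its label lies strictly between the first labels of the increasing and of the decreasing maximal chain of $[x,y]$.
\item Let $\ell(x,y)=4$. The increasing and the decreasing $2$-paths from $x$ to $y$ have the same sum of monomials. There are at most two increasing ones. If there are two, then $[x,y]$ is dihedral and their middle vertices are the atom and the coatom of the increasing maximal chain.
\end{enumerate}
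\end{lemma}
\begin{proof}
Everything takes place in one plane, which we identify with $D=\langle r,r'\rangle$, where $r\prec r'$. To an element of length $p$ we give the position $p$ if it begins with $r$, and $-p$ otherwise. The edge from position $i$ to position $k$ has the label $t_{(i+k+1)/2}$, where $t_\mu=(rr')^{\mu-1}r$. The order is $t_1\prec t_2\prec\ldots\prec t_{-1}\prec t_0$, the indices being read modulo the order of $rr'$. Thus the edges leaving $i$ come in the following order of endpoints:
\[|i|+1,\ |i|+3,\ \ldots,\ -|i|-3,\ -|i|-1.\]
Moreover a $2$-path $i\to k\to j$ is increasing if and only if $k>0$. This gives i) and ii).

In iii) the distance from $x$ to $y$ in the plane is $2$ or $4$. In the first case the two $2$-paths are the chains of a diamond of $D$, so they have the same monomial. In the second case $[x,y]$ is dihedral by Lemma \ref{dihedral}, and $k\in\{\pm(|i|+1),\pm(|i|+3)\}$. The colour of $t_\mu$ is $\chi(r)$ for $\mu$ odd and $\chi(r')$ for $\mu$ even. Hence, for either sign of $k$, the sum of the monomials is $2z_{\chi(r)}z_{\chi(r')}$ if $(j-i)/2$ is odd, and $z_{\chi(r)}^2+z_{\chi(r')}^2$ otherwise. Finally, the increasing maximal chain is the one whose inner vertices have positive positions.
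\end{proof}

\section{\texorpdfstring{$R$}{R}-polynomials with unequal parameters}\label{secR}

The following is \cite[Chapter 4]{Lus}, with $z_{\chi(s)}$ in place of $v_s-v_s^{-1}$.

\begin{deftheo}\label{Rdef}
There is a unique family of polynomials $\tR_{x,y}\in\bbZ[z_c\mid c\in C]$ such that $\tR_{x,x}=1$, $\tR_{x,y}=0$ for $x\not\leq y$, and for every $s\in S$ with $sy<y$
\[\tR_{x,y}=\begin{cases}\tR_{sx,sy}&\text{if }sx<x,\\ \tR_{sx,sy}+z_{\chi(s)}\tR_{x,sy}&\text{if }sx>x.\end{cases}\]
For $x<y$ they satisfy $\sum_{u\in[x,y]}(-1)^{\ell(x,u)}\tR_{x,u}\tR_{u,y}=0$.
\end{deftheo}

In particular, if $\ell(x,y)>0$ is even, then
\begin{equation}\label{even}
2\tR_{x,y}=-\sum_{x<u<y}(-1)^{\ell(x,u)}\tR_{x,u}\tR_{u,y}.
\end{equation}

Suppose that the colours are the weights. Let $r_{x,y}\in\bbZ[v,v^{-1}]$ be obtained from $\tR_{x,y}$ by setting $z_c=v^c-v^{-c}$. By \cite[Chapter 5]{Lus} there are unique Laurent polynomials $p_{x,y}$, for $x\leq y$, with $p_{y,y}=1$, $p_{x,y}\in v^{-1}\bbZ[v^{-1}]$ for $x<y$, and
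\begin{equation}\label{KL}
p_{x,y}(v^{-1})=\sum_{u\in[x,y]}r_{x,u}(v)\,p_{u,y}(v).
\end{equation}
The Kazhdan-Lusztig polynomial is given by $P_{x,y}(v^2)=v^{L(y)-L(x)}p_{x,y}(v)$. It is therefore determined by the $\tR$-polynomials of the subintervals of $[x,y]$.

The recursion shows that the exponent of $z_c$ in any monomial of $\tR_{x,y}$ is at most $\ell_c(x,y)$, and has the same parity. It also shows that $z^{[x,y]}:=\prod_c z_c^{\ell_c(x,y)}$ occurs with coefficient $1$.

\begin{definition}
For $x\leq y$ we let $n^c_{x,y}$ be the coefficient of $z^{[x,y]}z_c^{-2}$ in $\tR_{x,y}$, and we put $d^c_{x,y}=\ell_c(x,y)-n^c_{x,y}$.
\end{definition}

From the recursion we have $d^c_{x,x}=0$ and, for $sy<y$,
\begin{equation}\label{drec}
d^c_{x,y}=\begin{cases}
d^c_{sx,sy}&\text{if }sx<x,\\
d^c_{x,sy}+1&\text{if }sx>x,\ sx\not\leq sy\text{ and }\chi(s)=c,\\
d^c_{x,sy}&\text{otherwise.}
\end{cases}
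\end{equation}

The next lemma is the coloured form of the formulas of Deodhar \cite{Deo} and Dyer \cite{Dy93}. For a reduced word $y=s_1\cdots s_k$ put $t_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$. There is a reflection order beginning with $t_1\prec\ldots\prec t_k$ (see \cite[\S 2]{Dy93}), and we call such an order \emph{adapted} to $y$.

\begin{lemma}\label{paths}
For an order adapted to $y$, the polynomial $\tR_{x,y}$ is the sum of the monomials of the increasing paths from $x$ to $y$.
\end{lemma}
\begin{proof}
The last label of a path to $y$ is some $t_i$. So a path to $y$ is increasing exactly when its labels form a subsequence of $(t_1,\ldots,t_k)$. We argue by induction on $k$, with $s=s_1=t_1$. Multiplication by $s$ matches the increasing paths which avoid the label $s$ with the increasing paths from $sx$ to $sy=s_2\cdots s_k$, and it preserves monomials. The remaining paths exist only if $sx>x$. They consist of $x\to sx$ followed by a path which avoids the label $s$, so they correspond to the increasing paths from $x$ to $sy$. This is the recursion of Definition/Theorem \ref{Rdef}.
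\end{proof}

Thus the linear part of $\tR_{x,y}$ is $z_c$ if $x\to y$ is an edge of colour $c$, and it is zero if there is no edge. If $\ell(x,y)=3$, we get $\tR_{x,y}=z^{[x,y]}$ when $[x,y]$ is not dihedral. When it is dihedral we get $\tR_{x,y}=z^{[x,y]}(1+z_c^{-2})$ for a unique colour $c$, which we call its \emph{type}. Together with \eqref{even} and Lemma \ref{graph}, this gives the following.

\begin{lemma}\label{four}
Coloured isomorphisms preserve $\tR_{x,y}$ when $\ell(x,y)\leq4$. In particular they preserve types.
\end{lemma}

A path from $x$ to $y$ with $\ell(x,y)-2$ edges has one edge $a\to b$ of length three, and its other edges are covers. We call it a \emph{short path}, and its type is that of $[a,b]$. For an order adapted to $y$, the number of increasing short paths of type $c$ is $n^c_{x,y}$. By \eqref{even} and Lemma \ref{twopaths}.iii), this holds for every reflection order when $\ell(x,y)=4$.

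We will use the equal parameter theory in the following form. Write $\tR^{\,\mathrm{eq}}_{x,y}(z)$ for the result of setting all $z_c$ equal to $z$.

\begin{theorem}\label{equal}
Let $[x,y]$ and $[x',y']$ be Bruhat intervals in arbitrary Coxeter groups which are isomorphic as posets.
\begin{enumerate}[i)]
\item \emph{\cite[Corollary 1.3]{BGL}} The coefficients of $z^{\ell(x,y)-2}$ in $\tR^{\,\mathrm{eq}}_{x,y}$ and $\tR^{\,\mathrm{eq}}_{x',y'}$ are equal.
\item \emph{\cite{OAI}, \cite[Corollary 1.5]{GGZZ}} We have $\tR^{\,\mathrm{eq}}_{x,y}=\tR^{\,\mathrm{eq}}_{x',y'}$.
\end{enumerate}
\end{theorem}

Part ii) enters this paper only through the next proposition.

\begin{prop}\label{low}
Coloured isomorphisms preserve the terms of degree at most $3$ of $\tR_{x,y}$.
\end{prop}
\begin{proof}
Let $A\subseteq C$. The set $T_A=\chi^{-1}(A)$ is closed under conjugation, so it is the set of reflections of the subgroup $W_A$ that it generates. Set $z_c=z$ for $c\in A$ and $z_c=0$ otherwise. By Lemma \ref{paths}, $\tR_{x,y}$ then counts the increasing paths from $x$ to $y$ with labels in $T_A$.

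If no path at all has its labels in $T_A$, the result is zero. Otherwise $x$ and $y$ lie in one coset of $W_A$. By Dyer's path formula, which holds for every reflection order \cite[Corollary 3.4]{Dy93}, the result is then the polynomial $\tR^{\,\mathrm{eq}}$ of an interval of $W_A$. This interval consists of the vertices of the paths from $x$ to $y$ with labels in $T_A$, ordered by such paths. By Lemma \ref{graph} and Theorem \ref{equal}.ii), the specialisation is preserved by coloured isomorphisms.

By inclusion-exclusion, for each $h$ and $A$ they also preserve the sum of the coefficients of the monomials of degree $h$ that involve exactly the variables indexed by $A$. For $h\leq3$ there is at most one such monomial whose exponents have the parities of the $\ell_c(x,y)$.
\end{proof}

\section{Linear relations on diamonds}\label{secLift}

In this section and the next we fix a colour $\kappa$. Let $S_\kappa$ be the set of simple reflections of colour $\kappa$. Erasing the other generators defines a homomorphism $W\to\langle S_\kappa\rangle$. Through it $W$ acts on the geometric representation $E$ of $\langle S_\kappa\rangle$. For $t\in T$, the space $E_t:=(1-t)E$ is a line if $\chi(t)=\kappa$, and it is zero otherwise.

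Let $\tW=E\rtimes W$. A \emph{lift} of $t\in T$ is an involution of $\tW$ above $t$, that is, a pair $(a,t)$ with $a\in E_t$. We identify the lifts of $t$ with the vectors of $E_t$.

\begin{lemma}\label{braid}
Let $D$ be a finite maximal dihedral reflection subgroup, with canonical generators $r,r'$. Any lifts of $r$ and $r'$ define a homomorphism $D\to\tW$.
\end{lemma}
\begin{proof}
Let $m$ be the order of $rr'$, and write the product of the lifts as $(b,rr')$, with $b\in E_r+E_{r'}$. We must show that $\sum_{i=0}^{m-1}(rr')^ib=0$. If neither generator has colour $\kappa$, then $b=0$. If exactly one has, then $m$ is even and $rr'b=-b$. If both have, then $D$ is conjugate to a subgroup generated by two elements of $S_\kappa$. Hence $E_r+E_{r'}$ has dimension two, and $rr'$ acts on it as a rotation of order $m$.
\end{proof}

Let $\Delta$ be a diamond, lying in a plane with group $D=\langle r,r'\rangle$. Let $\hD$ be the infinite dihedral group on the generators $r,r'$. Choosing reduced words for the vertices, we regard $\Delta$ as a diamond of $\hD$. The choice is unique unless the top of $\Delta$ is the longest element of $D$.

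The labels of the two chains of $\Delta$ generate the same subgroup $\hD_\Delta$ of $\hD$. Indeed, in $\hD$ a cover adds one letter on the left or on the right. Either each chain adds one letter on each side, and then the pairs of labels are $(t,\rho)$ and $(\rho,\rho t\rho)$ with $\rho\in\{r,r'\}$. Or one chain adds two letters on the left and the other adds two on the right, and then both pairs of labels generate $\hD$.

\begin{definition}
Lifts of the four labels of $\Delta$ are \emph{compatible} if they are the images of these labels under a homomorphism $\hD_\Delta\to\tW$.
\end{definition}

This does not depend on the choice made above. If the top of $\Delta$ is the longest element of $D$, one chain of $\Delta$ has the labels $r$ and $r'$ in $D$. By Lemma \ref{braid}, for either choice compatibility then means that the four lifts come from a homomorphism $D\to\tW$.

The group $\hD_\Delta$ is the free product of the two groups of order two generated by the labels of either chain. So arbitrary lifts on one chain extend uniquely to compatible lifts on $\Delta$. For a saturated chain $\gamma$ let $E_\gamma$ be the direct sum of the spaces $E_t$ over its edges. We have shown that a flip from $\gamma$ to $\gamma'$ induces a linear isomorphism $E_\gamma\to E_{\gamma'}$, which changes only the coordinates of the two edges involved. It is an instance of the classical Hurwitz action on tuples of involutions.

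\begin{definition}
A \emph{section} on $[x,y]$ is a choice of a lift of the label of every cover of $[x,y]$ which is compatible on every diamond. The sections form a vector space $V(x,y)$.
\end{definition}

Since the maximal chains are connected by flips, the restriction $V(x,y)\to E_\gamma$ is injective for each maximal chain $\gamma$. Note that $\dim E_\gamma=\ell_\kappa(x,y)$.

\begin{example}\label{global}
Let $\omega\in E$. Conjugating the trivial lifts by $\omega$ gives the section with value $(1-t)\omega$ on each cover with label $t$. For generic $\omega$ it is non-zero on every cover of colour $\kappa$ in $[x,y]$.
\end{example}

Fix $s\in S$. An \emph{$s$-edge} is a cover $u\lessdot su$. If $u\lessdot u'$ are both low, we call the diamond $[u,su']$ a \emph{ladder}. Its vertices are $u,u',su,su'$.

\begin{lemma}\label{local}
\begin{enumerate}[i)]
\item Lifts on a ladder $[u,su']$ are compatible if and only if the two $s$-edges carry the same lift $\ts$, and the lift on $su\lessdot su'$ is the conjugate by $\ts$ of the lift on $u\lessdot u'$.
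\item Let $\Delta$ be a diamond of low elements and let $\ts$ be a lift of $s$. Lifts on $\Delta$ are compatible if and only if their conjugates by $\ts$ are compatible on $s\Delta$.
\item Let $u\lessdot u'\lessdot u''$ be low, with $su\lessdot u''$. Choose lifts on the covers of $[u,su'']$ which are compatible on the ladders $[u,su']$ and $[u',su'']$. Then they are compatible on $[u,u'']$ if and only if they are compatible on $[su,su'']$.
\end{enumerate}
\end{lemma}
\begin{proof}
In i) the reflection $s$ is a canonical generator of the plane. We may choose reduced words beginning with $s$ for $su$ and $su'$. The labels in $\hD$ are then $(t,s)$ and $(s,sts)$, and the claim follows.

In ii) the group $D$ of the plane does not contain $s$. Otherwise $s$ would be a canonical generator, and one of the two middle vertices of $\Delta$ would be high. Multiplication by $s$ is therefore an isomorphism of directed graphs from the plane of $\Delta$ to that of $s\Delta$, and it conjugates the labels by $s$. So it matches the canonical generators and the reduced words, and the two conditions correspond.

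In iii) the six elements lie in one plane, with canonical generators $s$ and $r'$, and $u''=r'su$. Choose for $su''$ the reduced word beginning with $s$, so that all four diamonds are regarded in $\hD$ at once. The labels of $u\lessdot su\lessdot u''$ and of $su\lessdot u''\lessdot su''$ are $s$ and $r'$. Hence, for either diamond in the statement, compatibility means that its lifts come from a homomorphism $\psi:\hD\to\tW$. By i), if this holds for one of the two diamonds, then every cover of $[u,su'']$ carries the image of its label under $\psi$.
\end{proof}

\begin{prop}\label{restrict}
Let $x<y$ with $sx>x$ and $sy<y$. The restriction maps from $V(x,y)$ to $V(x,sy)$ and to $V(sx,y)$ are surjective. Their kernels are zero if $sx\leq sy$, and are isomorphic to $E_s$ otherwise.
\end{prop}
\begin{proof}
Consider first $[x,sy]$. An $s$-edge $u\lessdot su$ of $[x,y]$ is joined to $x\lessdot sx$ by a sequence of ladders, built on a saturated chain of low elements from $x$ to $u$. These ladders lie in $[x,sy]$ if $su\leq sy$. By Lemma \ref{local}.i), a section on $[x,y]$ or on $[x,sy]$ thus has the same value on all its $s$-edges. Moreover, $[x,sy]$ contains an $s$-edge if and only if $sx\leq sy$.

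Take $\lambda\in V(x,sy)$. Let $\ts$ be its value on the $s$-edges if there are any, and an arbitrary lift of $s$ otherwise. It suffices to show that $\lambda$ has a unique extension to $[x,y]$ with value $\ts$ on the $s$-edges.

A cover with low top lies in $[x,sy]$. Every other cover is an $s$-edge or has the form $su\lessdot su'$ with $u\lessdot u'$ low. In the last case Lemma \ref{local}.i) forces its value to be the conjugate by $\ts$ of the value on $u\lessdot u'$. This agrees with $\lambda$ if $su'\leq sy$. It remains to check compatibility on a diamond $\Delta$ with high top, and there are three cases.
\begin{itemize}
\item The bottom of $\Delta$ is low. Then each chain contains an $s$-edge, so $\Delta$ is a ladder, and it is compatible by construction.
\item All the vertices of $\Delta$ are high. Then $s\Delta\subseteq[x,sy]$, and Lemma \ref{local}.ii) applies.
\item The bottom is high and a middle vertex $u''$ is low. Then the top is $su''$ and the other middle vertex is high. So $\Delta=[su,su'']$ as in Lemma \ref{local}.iii), which applies because $[u,u'']\subseteq[x,sy]$.
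\end{itemize}

The proof for $[sx,y]$ is the same upside down. We join each $s$-edge to $sy\lessdot y$, define the values on covers between low elements by conjugation, and check the diamonds with low bottom. For this we use the opposite implications in Lemma \ref{local}.ii) and iii).
\end{proof}

\begin{theorem}\label{dim}
For all $x\leq y$ we have $\dim V(x,y)=d^\kappa_{x,y}$. Equivalently, $V(x,y)$ has codimension $n^\kappa_{x,y}$ in $E_\gamma$ for each maximal chain $\gamma$.
\end{theorem}
\begin{proof}
We check that $\dim V(x,y)$ satisfies the recursion \eqref{drec}. Let $sy<y$. If $sx>x$, this is Proposition \ref{restrict}. If $sx<x$, we apply the same proposition to $[sx,y]$. The two kernels have the same dimension, so $\dim V(x,y)=\dim V(sx,sy)$.
\end{proof}

\section{Sections and increasing paths}\label{secIneq}

\begin{definition}\label{degenerate}
A plane with group $D=\langle r,r'\rangle$ is \emph{$\kappa$-degenerate} if $D$ is infinite, $\chi(r)=\chi(r')=\kappa$, and the image of $rr'$ in $\langle S_\kappa\rangle$ has finite order greater than one. An interval is \emph{$\kappa$-degenerate} if it has a dihedral subinterval of length four lying in a $\kappa$-degenerate plane.
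\end{definition}

\begin{example}
Let $W$ be of type $\widetilde C_2$, with $s_0$ and $s_2$ commuting. Give them the colour $\kappa$, and give $s_1$ another colour. The reflections $s_0$ and $s_1s_2s_1$ generate an infinite dihedral group, and their product maps to $s_0s_2$, which has order two. So the cosets of this group are $\kappa$-degenerate.
\end{example}

\begin{lemma}\label{vanish}
Let $Z$ be a dihedral interval of length three and type $\kappa$, in a plane which is not $\kappa$-degenerate. A section on $Z$ which vanishes on two consecutive covers is zero.
\end{lemma}
\begin{proof}
Let $r,r'$ be the canonical generators of the plane. If their colours differ, every maximal chain of $Z$ has exactly two covers of colour $\kappa$. By Theorem \ref{dim} the space of sections is a line, so it is spanned by the generic section of Example \ref{global}. This does not vanish on two consecutive covers.

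Now let $\chi(r)=\chi(r')=\kappa$, and regard $Z$ in $\hD$. Any lifts of $r$ and $r'$ define a homomorphism $\psi:\hD\to\tW$, and hence a section on $Z$. Suppose that this section vanishes on two consecutive covers, with labels $t,t'\in\hD$. Then $tt'=(rr')^{\pm p}$ with $p>0$ and $(rr')^p\neq1$ in $D$. Writing $\psi(rr')=(b,rr')$, we get
\[\sum_{i=0}^{p-1}(rr')^ib=0.\]
If $b\neq0$, then $rr'$ has an eigenvalue $\theta\neq1$ on $E$ with $\theta^p=1$. A product of two reflections with such an eigenvalue is a rotation, of the same order as $\theta$. For $D$ infinite this is excluded by our assumption. For $D$ finite the rotation has the same order as $rr'\in D$, as in the proof of Lemma \ref{braid}, and this order does not divide $p$. So $b=0$. Since $t$ and $rr'$ generate $\hD$, the lifts of $r$ and $r'$ are zero.

In particular the sections defined by the homomorphisms $\psi$ form a space of dimension two. By Theorem \ref{dim} these are all the sections on $Z$, and the lemma follows.
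\end{proof}

For the rest of this section we fix a coloured isomorphism between $[x,y]\subseteq W$ and $[x',y']\subseteq W'$, and we use it to identify the two Bruhat graphs. \emph{The spaces $E_\gamma$ and the sections come from $W$. The order on the edges comes from a reflection order of $W'$ adapted to $y'$.} We assume that $[x,y]$ is not $\kappa$-degenerate in $W$.

For a subinterval $Z$ we write $V(Z)$ for its space of sections and $\gamma_Z$ for its increasing maximal chain. By Lemma \ref{twopaths}.i), a flip at a descent makes a chain lexicographically smaller. So repeated flips at the first descent lead from any maximal chain $\gamma$ of $Z$ to $\gamma_Z$. Reversing them, we get an isomorphism
\[\tau_\gamma:E_{\gamma_Z}\to E_\gamma.\]
It sends the restriction of a section to $\gamma_Z$ to its restriction to $\gamma$. We regard $V(Z)$ as a subspace of $E_{\gamma_Z}$.

Let $\pi$ be a short path from the bottom to the top of $Z$, with long edge $a\to b$. We denote by $\hat\pi$ the maximal chain obtained by replacing this edge with $\gamma_{[a,b]}$. We define
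\[H_\pi=\big\{\xi\in E_{\gamma_Z}\ \big|\ \text{the component of }\tau_{\hat\pi}\xi\text{ in }E_{\gamma_{[a,b]}}\text{ lies in }V(a,b)\big\}.\]
This space contains $V(Z)$. By Theorem \ref{dim} it is a hyperplane if $\pi$ has type $\kappa$, and it is the whole of $E_{\gamma_Z}$ otherwise.

\begin{lemma}\label{lengthfour}
If $Z$ has length four, then $V(Z)$ is the intersection of the spaces $H_\pi$ over the increasing short paths $\pi$ of $Z$.
\end{lemma}
\begin{proof}
Let $n$ be the codimension of $V(Z)$. By Theorem \ref{dim} and Lemma \ref{four}, it equals the number of increasing short paths of $Z$ of type $\kappa$. The claim is clear if $n\leq1$. Otherwise $n=2$, and we must show that the two hyperplanes differ.

By Lemma \ref{twopaths}.iii), $Z$ is dihedral and both paths satisfy $\hat\pi=\gamma_Z$. Let $e_1,\ldots,e_4$ be the covers of $\gamma_Z$. The equation of one hyperplane involves only $e_1,e_2,e_3$, and that of the other only $e_2,e_3,e_4$. If the hyperplanes coincide, their equation involves only $e_2$ and $e_3$.

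By Example \ref{global} we have $V(Z)\neq0$, so $\dim E_{\gamma_Z}\geq3$, and at least one of $e_1,e_4$ has colour $\kappa$. A non-zero vector supported on this cover lies in both hyperplanes. It gives a non-zero section, on a dihedral subinterval of length three and type $\kappa$, which vanishes on $e_2$ and $e_3$. This contradicts Lemma \ref{vanish}.
\end{proof}

The proof of the next proposition resolves the overlaps of a rewriting system, as in Newman's lemma. A related analysis of flips is used in \cite{EMP}.

\begin{prop}\label{cutout}
The space $V(x,y)$ is the intersection of the spaces $H_\pi$ over the increasing short paths $\pi$ from $x$ to $y$.
\end{prop}
\begin{proof}
Let $\xi$ lie in this intersection, and put $\xi_\gamma=\tau_\gamma\xi$. We say that a maximal chain $\gamma$ is \emph{good} if, for each descent of $\gamma$, the flip to $\gamma'$ at that descent sends $\xi_\gamma$ to $\xi_{\gamma'}$. For the first descent this holds by definition. We say that a short path $\pi$ is \emph{good} if $\xi\in H_\pi$.

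Order the maximal chains and the short paths from $x$ to $y$ together, lexicographically by their labels. By Lemma \ref{twopaths}.ii) we have $\hat\pi<\pi$ for each short path $\pi$. We prove by induction along this order that all of them are good.

We first make an observation. Let $Z$ be a subinterval, let $\alpha$ be a saturated chain from $x$ to its bottom, and let $\beta$ be a saturated chain from its top to $y$. Let $\eta$ be the component of $\xi_{\alpha\gamma_Z\beta}$ in $E_{\gamma_Z}$. Suppose that $\delta$ is a maximal chain of $Z$, and that all maximal chains $\leq\alpha\delta\beta$ are good. Following the flips which define $\tau_\delta$, we see that
\begin{equation}\label{transport}
\xi_{\alpha\delta\beta}\text{ is obtained from }\xi_{\alpha\gamma_Z\beta}\text{ by replacing }\eta\text{ with }\tau_\delta\eta.
\end{equation}

Consider now a maximal chain $\gamma$. Let its first descent be at the vertex of rank $i$, and let it have another descent at rank $j>i$. Write $f_i$ and $f_j$ for the corresponding flips.

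\textbf{Case 1:} $j\geq i+2$. The chain $f_i\gamma$ has a descent at $j$, and $f_j\gamma$ has a descent at $i$. Both chains are smaller than $\gamma$, hence good. The two flips act on disjoint sets of coordinates, so they commute. It follows that $f_j$ sends $\xi_\gamma$ to $\xi_{f_j\gamma}$.

\textbf{Case 2:} $j=i+1$. Write $\gamma=\alpha\delta\beta$, where $\delta$ is the decreasing chain of a subinterval $Z$ of length three. We claim that $\eta\in V(Z)$. If $Z$ is not dihedral, then $V(Z)=E_{\gamma_Z}$ by Theorem \ref{dim}. If it is dihedral, replace $\delta$ with the long edge of $Z$. By Lemma \ref{twopaths}.ii) we get a short path smaller than $\gamma$, and the claim says exactly that this path is good.

By \eqref{transport}, the vectors $\xi_{f_i\gamma}$ and $\xi_{f_j\gamma}$ agree outside $Z$, and inside $Z$ they are restrictions of the section $\eta$. So the flips send them to the same vector of $E_\gamma$, which is $\xi_\gamma$. Together with Case 1, this shows that $\gamma$ is good.

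Next consider a short path $\pi$. If it is increasing, it is good by the choice of $\xi$. Otherwise we pick a descent of $\pi$.

\textbf{Case 3:} The descent lies between two covers. Flipping it gives a short path $\pi'<\pi$ with the same long edge. The chain $\hat\pi$ is good, and $\hat\pi'$ is its flip at a descent. This flip does not change the coordinates which replace the long edge. Since $\pi'$ is good, so is $\pi$.

\textbf{Case 4:} The descent lies between a cover and the long edge. Write $\pi=\alpha\rho\beta$, where $\rho$ is a decreasing short path of a subinterval $Z$ of length four. Let $\rho'$ be any increasing short path of $Z$. By Lemma \ref{twopaths}.i) we have
\[\alpha\hat\rho'\beta<\alpha\rho'\beta<\pi.\]
Hence $\alpha\rho'\beta$ is good, and \eqref{transport} gives $\eta\in H_{\rho'}$. By Lemma \ref{lengthfour} we get $\eta\in V(Z)\subseteq H_\rho$. Applying \eqref{transport} to $\hat\pi<\pi$, we conclude that $\pi$ is good.

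This completes the induction. In every flip one of the two chains has a descent, so the family $(\xi_\gamma)$ is respected by all flips. The maximal chains through a given cover are connected by flips which do not involve that cover. So the $\xi_\gamma$ assign a single lift to each cover, and these lifts form a section extending $\xi$.
\end{proof}

\begin{cor}\label{ineq}
If $[x,y]$ is not $\kappa$-degenerate, then $n^\kappa_{x,y}\leq n^\kappa_{x',y'}$.
\end{cor}
\begin{proof}
By Theorem \ref{dim} the space $V(x,y)$ has codimension $n^\kappa_{x,y}$. By Proposition \ref{cutout} and Lemma \ref{paths} it is an intersection of $n^\kappa_{x',y'}$ hyperplanes.
\end{proof}

\section{Combinatorial invariance}\label{secMain}

We now let the colour vary.

\begin{theorem}\label{first}
Let $[x,y]\to[x',y']$ be a coloured isomorphism of Bruhat intervals in arbitrary Coxeter groups. Assume that there are no two distinct colours $\kappa,\kappa'$ such that $[x,y]$ is $\kappa$-degenerate and $[x',y']$ is $\kappa'$-degenerate. Then $n^c_{x,y}=n^c_{x',y'}$ and $d^c_{x,y}=d^c_{x',y'}$ for every colour $c$.

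The assumption holds, whatever $W'$ is, in each of the following cases:
\begin{enumerate}[i)]
\item $W$ is finite;
\item any two distinct simple reflections of $W$ with the same colour generate an infinite group;
\item $\ell_c(x,y)\geq4$ for at most one colour $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{equal}.i) we have $\sum_c n^c_{x,y}=\sum_c n^c_{x',y'}$. If one of the two intervals is degenerate in no colour, then Corollary \ref{ineq} gives an inequality in the same direction for every colour, so all of these are equalities. Otherwise both intervals are degenerate in one and the same colour $\kappa$, and in no other. For $c\neq\kappa$ we apply Corollary \ref{ineq} in both directions, and the equality for $\kappa$ then follows from that of the sums. The statement on $d^c$ follows because the numbers $\ell_c$ agree.

In case i) there are no infinite planes. In case ii) each $\langle S_\kappa\rangle$ is a free product of groups of order two, in which a product of two reflections has order $1$ or $\infty$. For iii), note that a $\kappa$-degenerate interval has $\ell_\kappa\geq4$.
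\end{proof}

\begin{theorem}\label{main}
Let $[x,y]\to[x',y']$ be a coloured isomorphism of Bruhat intervals of length at most $8$ in arbitrary Coxeter groups. Then $\tR_{x,y}=\tR_{x',y'}$. In particular, if the colours are the weights, then
\[r_{x,y}=r_{x',y'}\qquad\text{and}\qquad P_{x,y}(q)=P_{x',y'}(q).\]
\end{theorem}
\begin{proof}
We use induction on $k=\ell(x,y)$. If $k$ is even, the first claim follows from \eqref{even}. If $k$ is odd, then $k\leq7$, so every monomial of $\tR_{x,y}$ has degree $k$, degree $k-2$, or degree at most $3$. The only term of degree $k$ is $z^{[x,y]}$. The terms of degree $k-2$ are preserved by Theorem \ref{first}.iii), and the others by Proposition \ref{low}. The last claim follows by applying the first to all subintervals and using \eqref{KL}.
\end{proof}

In arbitrary length we obtain the first coefficient of $P_{x,y}$ after the constant term.

\begin{cor}
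Let the colours be the weights. Let $x<y$, let $m$ be the smallest weight of a cover in $[x,y]$, and let $c^m_{x,y}$ be the number of covers $u\lessdot y$ of weight $m$ in $[x,y]$. Then
\[P_{x,y}(q)\equiv1+(c^m_{x,y}-d^m_{x,y})\,q^m\pmod{q^{m+1}}.\]
Under the assumption of Theorem \ref{first}, this coefficient is preserved by coloured isomorphisms.
\end{cor}
\begin{proof}
Put $N=L(y)-L(x)$. We compute the terms of degree at least $N-2m$ on the right of \eqref{KL}. The element $u=y$ contributes $v^N-d^m_{x,y}v^{N-2m}$. For $u\lessdot y$ we have $p_{u,y}=v^{L(u)-L(y)}$, so $u$ contributes $v^{N-2m}$ if the cover has weight $m$, and nothing otherwise. For any other $u$ we have $L(y)-L(u)\geq2m$, and $r_{x,u}p_{u,y}$ has degree less than $L(u)-L(x)\leq N-2m$.
\end{proof}

\begin{example}
Let $W=\langle s,t\rangle$ be of type $B_2$, with $m=L(s)<L(t)$. In the diamond $[t,tst]$ both lower covers have weight $m$, and both upper covers have weight $L(t)$. Hence $c^m=0$ and $d^m=1$, and the coefficient of $q^m$ in $P_{t,tst}$ is $-1$.
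\end{example}

\begin{remark}
The first case of \eqref{question} left open here is length $9$. There we do not control the terms of degree $5$ of $\tR_{x,y}$. We do not control those of degree $7$ either if the two intervals are degenerate in different colours. Degeneracy is used only in Lemma \ref{lengthfour}, and we do not know whether the assumption of Theorem \ref{first} can be removed.
\end{remark}

\end{document}
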